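\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\comi}[1]{\langle#1\rangle}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Quasi-linear hyperbolic Prandtl equations]{Gevrey well-posedness and loss of normal analyticity for quasi-linear hyperbolic Prandtl equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Yang and Zhang stated that the quasi-linear hyperbolic Prandtl system is well-posed in a space of functions that are Gevrey $\frac32$ in the tangential variable and analytic in the normal one. We show that this is false if the data are compatible only to finite order. With tangentially periodic data it is false even under compatibility of all orders. We give a short proof of a corrected statement: in two and three dimensions, compatible data of Gevrey class $s\in[1,2]$ in all variables generate a unique local solution of the same class. The proof consists of one linear estimate and Newton's iteration.
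\end{abstract}

\maketitle

\section{Introduction}

Let $d=2$ or $3$, and let $\Omega$ be $\mathbb R^{d-1}\times\mathbb R_+$ or $\mathbb T^{d-1}\times\mathbb R_+$, with points $(x,y)$. This paper concerns the quasi-linear hyperbolic Prandtl system
\begin{equation}\label{hp}
\left\{
\begin{aligned}
&(\p_t+1)\big(\p_tu+(u\cdot\p_x)u+v\p_yu\big)-\p_y^2u=0,\qquad \dv u+\p_yv=0,\\
&u|_{y=0}=v|_{y=0}=0,\qquad u|_{y\to+\infty}=0,\\
&u|_{t=0}=u_0,\qquad \p_tu|_{t=0}=u_1.
\end{aligned}\right.
\end{equation}
Here $u\in\mathbb R^{d-1}$ and $v\in\mathbb R$ are the tangential and normal velocities, and $\dv$ acts in $x$. The system describes the boundary layer of a fluid whose stress obeys Cattaneo's law.

In the classical Prandtl system the term $v\p_yu$ costs one tangential derivative. This produces the instability found by G\'erard-Varet and Dormy \cite{GD}. Well-posedness in Gevrey class $2$ was proved by Dietert and G\'erard-Varet \cite{DG} in 2D and by Li, Masmoudi and Yang \cite{LMY} in 3D. In the hyperbolic setting, Li and Xu \cite{LX} reached the index $2$ for a semi-linear model. De Anna, Kortum and Scrobogna studied \eqref{hp} linearized at a shear flow, proving Gevrey $3$ well-posedness on a strip \cite{DKS1} and Sobolev ill-posedness \cite{DKS2}. The only well-posedness result we know for \eqref{hp} itself is that of Li, Yang and Zhang \cite{LYZ}, recalled below.

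\medskip
\noindent{\bf Notations.} We fix $\ell\ge2$ and write $\comi y=(1+y^2)^{1/2}$ and $\norm f=\norm{\comi y^\ell f}_{L^2(\Omega)}$. We put
\[
v[f]=-\int_0^y\dv f\,d\tilde y,\qquad B(f,g)=(f\cdot\p_x)g+v[f]\p_yg,
\]
so that the equation reads $\mathcal P(u):=(\p_t+1)\big(\p_tu+B(u,u)\big)-\p_y^2u=0$.

\begin{definition}
A smooth function $f(x,y)$ belongs to $G^{s,\sigma}_\ell$ if, for some $K,R$ and all $\alpha,k$,
\[
\norm{\comi y^{-1}\p_x^\alpha f}+\norm{\p_x^\alpha\p_y^{k+1}f}\le KR^{|\alpha|+k}\,|\alpha|!^{s}\,k!^{\sigma}.
\]
We write $u\in L^\infty([0,T];G^{s,\sigma}_\ell)$ if this holds for $u(t)$ with $K,R$ independent of $t$.
\end{definition}

Since $m!k!\le(m+k)!\le2^{m+k}m!k!$, the class $G_\ell^{3/2,1}$ is the union over $\rho>0$ of the spaces $G^{3/2,1}_{\rho,\ell}$ of \cite{LYZ}. A solution in any of these classes satisfies
\begin{equation}\label{int}
\p_tu+B(u,u)=e^{-t}\big(u_1+B(u_0,u_0)\big)+\int_0^te^{\tau-t}\p_y^2u\,d\tau,
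\end{equation}
and is therefore smooth on $[0,T]\times\overline\Omega$. The functions $u_j=\p_t^ju|_{t=0}$ are determined by the data through
\begin{equation}\label{jet}
u_{j+2}=\p_y^2u_j-u_{j+1}-\sum_{i=j}^{j+1}\sum_{l=0}^i\binom ilB(u_l,u_{i-l}).
\end{equation}

\begin{definition}
The data are \emph{compatible to order $k\le\infty$} if the functions $u_j$ given by \eqref{jet} vanish on $y=0$ for all integers $j\le k$.
\end{definition}

Compatibility to infinite order is thus necessary for a solution to exist in these classes. Theorem 1.2 of \cite{LYZ} is the following assertion on $\mathbb R^{d-1}\times\mathbb R_+$. The order of compatibility is not specified there.
\begin{quote}
(A) If $u_0\in G^{3/2,1}_\ell$ and $u_1\in G^{3/2,1}_{\ell+1}$ are compatible with the boundary conditions, then \eqref{hp} has a unique solution in $L^\infty([0,T];G^{3/2,1}_\ell)$ for some $T>0$.
\end{quote}
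We prove two theorems.

\begin{theorem}\label{thm:main}
Let $1\le s\le2$, and let $u_0\in G^{s,s}_\ell$, $u_1\in G^{s,s}_{\ell+1}$ be compatible to infinite order. Then \eqref{hp} has a solution $u\in L^\infty([0,T];G^{s,s}_\ell)$ for some $T>0$. On any time interval there is at most one solution in this class.
\end{theorem}

\begin{theorem}\label{thm:counter}
In each of the following cases there are $u_0\in G^{3/2,1}_\ell$, $u_1\in G^{3/2,1}_{\ell+1}$ for which \eqref{hp} has no solution in $L^\infty([0,T];G^{3/2,1}_\ell)$ for any $T>0$:
\begin{enumerate}
\item[(i)] $\Omega=\mathbb R^{d-1}\times\mathbb R_+$, with data compatible to any prescribed finite order;
\item[(ii)] $\Omega=\mathbb T^2\times\mathbb R_+$, with data compatible to infinite order.
\end{enumerate}
\end{theorem}

\begin{remark}
We do \emph{not} prove (A) as printed. With compatibility of finite order it is false, by (i). With compatibility of infinite order, Theorem \ref{thm:main} for $s=3/2$ covers all the data of (A). It gives existence, uniqueness, the same weights and the same tangential regularity, but Gevrey $3/2$ regularity in $y$ in place of analyticity. If the data are also analytic in $x$, the case $s=1$ gives the whole conclusion of (A). By (ii), analyticity in $y$ cannot be recovered in general by an argument that also applies to periodic data. We have not transferred example (ii) to $\mathbb R^{d-1}\times\mathbb R_+$. On that domain, persistence of normal analyticity for data compatible to infinite order remains undecided.
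\end{remark}

\begin{remark}
The argument of \cite{LYZ} does not settle this last point. In Subsection 4.3 of that paper the bound for the sum $S_1$ is asserted by analogy with $S_2$. However, $S_1$ contains the commutator term $(k+1)(\p_yu)\p_x^{m+1}\p_y^ku$. With the weights $H_{\rho,m,k}$ used there, absorbing this term requires a uniform bound for
\[
\frac{k+1}{m+k+1}\,\frac{H_{\rho,m+1,k}}{H_{\rho,m+2,k-1}}=\frac{(k+1)(m+2)^{1/2}}{m+k+1},
\]
which fails for $m=k\to\infty$. The underlying reason is that a sheared profile $f(x-ty)$ is no more regular in $y$ than $f$ is in $x$.
\end{remark}

The proof of Theorem \ref{thm:main} is short because the only sharp estimate is a linear one. Its coefficients may carry any fixed number of spare derivatives, so the plain Leibniz rule replaces the nonlinear weighted estimates of \cite{LYZ}. Newton's iteration pays for the spare derivatives. The same linear estimate yields both existence and uniqueness, in 2D and 3D at once.

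Several ingredients are borrowed. The unknowns $\zeta,w$ of Section \ref{sec:lin} are linearized forms of the auxiliary functions of \cite{LMY,LYZ}. These go back to \cite{DG}, and $w$ is a good unknown in the sense of Alinhac \cite{Al}. The symmetric pairing of acceleration and vorticity is taken from \cite{LYZ}. Recovering normal derivatives from the equation is classical \cite{RM}, as is Newton's method with shrinking radii \cite{Ni}. Example (ii) has the shear form of DiPerna and Majda \cite{DM}. Loss of anisotropic analyticity for the Euler equations was shown by Constantin, Kukavica and Vicol \cite{CKV}.

The linear estimate is stated in Section \ref{sec:state} and proved in Sections \ref{sec:basic}--\ref{sec:lin}. Sections \ref{sec:newton} and \ref{sec:counter} prove Theorems \ref{thm:main} and \ref{thm:counter}. Elementary facts on Gevrey functions are checked in Appendix \ref{sec:app}.

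\section{The linear estimate}\label{sec:state}

Since $\mathcal P$ is quadratic, we have $\mathcal P(u+h)=\mathcal P(u)+L_uh+(\p_t+1)B(h,h)$, where
\[
L_uh=(\p_t+1)\big(Dh+B(h,u)\big)-\p_y^2h,\qquad D=\p_t+u\cdot\p_x+v\p_y,\qquad v=v[u].
\]
Fix $s\in[1,2]$ and $0<r_0\le1$. For $0<\eps\le1$, $0<T\le\eps^2$ and $r_0/2\le r\le r_0$, put
\[
\rho(t)=re^{-t/\eps^2},\qquad N_n(t)=\frac{\rho(t)^n}{n!^s},\qquad Z=(\p_t,\p_x,\eps\p_y).
\]
Below, $\p^\gamma$ denotes a derivative in $(t,x,y)$.

\begin{definition}
For smooth $f$ on $[0,T]\times\overline\Omega$ and $a\ge0$, let
\[
|f|_n=\max_{|\alpha|\le n}\norm{Z^\alpha f(t)},\qquad E_a(f)=\sum_{n\ge0}(n+1)^aN_n|f|_n,\qquad \norm f_{r,a}=\int_0^TE_a(f)\,dt.
\]
A superscript $\infty$ means that $\norm\cdot$ is replaced by the norm of $L^\infty(\Omega)$. We call $f$ \emph{flat} if every $\comi y^\ell\p^\gamma f$ lies in $C([0,T];L^2)$ and vanishes at $t=0$. Finally,
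\[
M_r(u)=\sup_{t\le T}\sum_{|\gamma|\le6}E_3(\p^\gamma\p_yu).
\]
\end{definition}

The flat functions with $\norm f_{r,a}<\infty$ form a Banach space.

\begin{theorem}[Linear estimate]\label{thm:lin}
Given $M$ and $r_0$, there are $\eps,C>0$ such that the following holds for all $T,r$ as above and all $u\in C^\infty([0,T];H^\infty(\Omega))$ with $u|_{y=0}=0$ and $M_r(u)\le M$.
\begin{enumerate}
\item[(i)] If $f$ is flat and $\norm f_{r,0}<\infty$, there is a flat $h$ with $L_uh=f$, $h|_{y=0}=0$ and $\norm h_{r,0}\le C\norm f_{r,0}$.
\item[(ii)] If $h$ is flat, $L_uh=0$, $h|_{y=0}=0$ and $\norm h_{r,a}<\infty$ for all $a$, then $h=0$.
\end{enumerate}
\end{theorem}

Until the end of Section \ref{sec:lin}, $C$ may depend on $M,r_0,\ell$, but not on $\eps,T,r$. We shall use the following inequalities (see Appendix \ref{sec:app}):
\begin{gather}
E_a(bf)\le E_a^\infty(b)E_a(f),\qquad E_a\Big(b\int_0^yf\,d\tilde y\Big)\le C\sum_{|\gamma|\le2}E_a(\p^\gamma b)\,E_a(f),\label{prod}\\
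E_a(Z_jf)\le CE_{a+2}(f),\label{der}\\
\sum_n(n+1)^aN_n\max_{|\alpha|\le n}\norm{[Z^\alpha,b]Z_jf}\le CE^\infty_{a+2}(b)E_{a+1}(f).\label{comm}
\end{gather}
The decay of $\rho$ and the condition $T\le\eps^2$ give
\begin{equation}\label{gain}
\int_t^T(n+1)N_n(\tau)\,d\tau\le2\eps^2N_n(t).
\end{equation}
Thus a derivative costs at most two powers of $n+1$, and a time integration gains one.

Write $\omega=\p_yu$ and $\varphi=Du$, and let $\mathcal Ag=(g\cdot\p_x)u+(\p_yv)g$. Then
\begin{equation}\label{vort}
\p_y\varphi=(D+\mathcal A)\omega.
\end{equation}
We have $u=-\int_y^\infty\omega\,d\tilde y$ and $|v|\le\int_0^\infty y|\dv\omega|\,dy$, and likewise for derivatives in $(t,x)$. As $\ell\geq2$, Sobolev embedding, \eqref{prod} and \eqref{vort} give
\begin{equation}\label{coef}
\sum_{|\gamma|\le3}\Big(E_3^\infty\big(\p^\gamma(u,v,\p_xu,\omega)\big)+E_3(\p^\gamma\p_y\varphi)\Big)\le C.
\end{equation}

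\section{Transport and wave equations}\label{sec:basic}

\begin{lemma}\label{lem:basic}
Let $u$ be as in Theorem \ref{thm:lin}, and let $\eps$ be small in terms of $M,r_0$. Let $F$ be flat, with finite norm on the right-hand sides below.
\begin{enumerate}
\item[(i)] The equation $DV=F$ has a unique flat solution, and
\[
\norm V_{r,a+1}\le C\eps\norm F_{r,a},\qquad a=0,1.
\]
The same holds with $L^\infty$ in place of the weighted $L^2$ space throughout.
\item[(ii)] The problem
\[
\p_tp-\p_yq=F_1,\qquad Dq-\p_yp=F_2,\qquad p|_{y=0}=0
\]
has a unique flat solution $V=(p,q)$, and $\norm V_{r,1}\le C\eps\norm F_{r,0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation in (i) is solved along the flow of $(u,v)$, which preserves $\overline\Omega$. For (ii) we use the classical linear theory \cite{LP,RM} in the following form. Consider a symmetric hyperbolic system on $\Omega$ whose coefficients are bounded with all their derivatives, with a constant invertible boundary matrix and a constant maximal dissipative boundary condition. For each source in $H^\infty((0,T)\times\Omega)$ vanishing to infinite order at $t=0$, it has a unique solution with these two properties. This applies to $\comi y^\ell V$, because the boundary form is $2p\cdot q$ and $\{p=0\}$ is a maximal null space for it.

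We turn to the estimates. Put $|V|_n'=|V|_n$ in case (i). In case (ii), define $|V|_n'$ using only those $Z^\alpha$ that contain no $\p_y$. Apply $Z^\alpha$ and take the weighted $L^2$ product with $Z^\alpha V$. There is no boundary term, since $v$ and $Z^\alpha p$ vanish on $y=0$. Gronwall's inequality gives
\[
|V(t)|_n'\le C\int_0^t\Big(|F|_n+\max_{|\alpha|\le n}\norm{[Z^\alpha,D]V}\Big)d\tau.
\]
In the $L^\infty$ case this follows by integrating along the flow. Multiply by $(n+1)^{a+1}N_n$, integrate in $t$ and sum. Writing $v\p_y=\eps^{-1}v\,(\eps\p_y)$, we obtain from \eqref{gain}, \eqref{comm} and \eqref{coef}
\begin{equation}\label{tan}
\int_0^T\sum_n(n+1)^{a+1}N_n|V|_n'\,dt\le C\eps^2\norm F_{r,a}+C\eps\norm V_{r,a+1}.
\end{equation}
Absorbing the last term proves (i).

In case (ii) we have $|V|_n\le|V|_n'+\eps|\p_yV|_{n-1}$ for $n\geq1$, and
\[
\p_yq=\p_tp-F_1,\qquad \p_yp=\p_tq+(u\cdot\p_x)q+v(\p_tp-F_1)-F_2.
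\]
Leibniz's rule, with $\binom{n-1}k\le\binom nk$ for the terms in $V$ and $(n+1)N_n\le2N_{n-1}$ for those in $F$, yields
\[
\sum_{n\ge1}(n+1)N_n|\p_yV|_{n-1}\le CE_1(V)+CE_0(F).
\]
With \eqref{tan} this gives $\norm V_{r,1}\le C\eps(\norm F_{r,0}+\norm V_{r,1})$, and (ii) follows.

Both absorptions are legitimate. The bound of order $n$ involves no derivative of $V$ of order above $n$, so all sums for $V$ may first be restricted to $n\le n_0$, where they are finite.
\end{proof}

\section{Proof of the linear estimate}\label{sec:lin}

For a smooth vector $h$ and a smooth scalar $Y$, set
\[
w=h+Y\omega,\qquad \zeta=\p_yY,\qquad \nu=DY-Y\p_yv.
\]
The product rule, \eqref{vort} and $\p_y^2v=-\dv\omega$ give the identities
\begin{align}
Dh+(h\cdot\p_x)u+\nu\omega&=Dw+(w\cdot\p_x)u-Y\p_y\varphi,\label{id1}\\
\p_y\nu+\dv h&=D\zeta+\dv w.\label{id2}
\end{align}
We want $\nu=v[h]$, so that \eqref{id1} equals $Dh+B(h,u)$. This leads to the following system for $(w,\zeta,p,q)$, in which $Y=\int_0^y\zeta\,d\tilde y$ and $p|_{y=0}=0$:
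\begin{equation}\label{sys}
\left\{
\begin{aligned}
Dw&=p-(w\cdot\p_x)u+Y\p_y\varphi,\\
D\zeta&=-\dv w,\\
\p_tp-\p_yq&=f-p-\zeta\p_y\omega-Y\p_y^2\omega,\\
Dq-\p_yp&=-\mathcal Aq+\omega\dv w-(\omega\cdot\p_x)w-(w\cdot\p_x)\omega+Y\p_y^2\varphi.
\end{aligned}\right.
\end{equation}
Differentiate the first equation in $y$, and subtract $(D+\mathcal A)(\zeta\omega)=\zeta\p_y\varphi-\omega\dv w$, which follows from the second. We find that the first two equations imply the fourth with $q$ replaced by
\begin{equation}\label{qt}
\tilde q=\p_yw-\zeta\omega=\p_yh+Y\p_y\omega.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
On flat quadruples we use the norm
\[
X=\norm w_{r,2}+\norm{(\zeta,p,q)}_{r,1}.
\]
The only derivative of an unknown on the right of \eqref{sys} is $\p_xw$, and it does not occur in the first equation. By \eqref{prod}, \eqref{der} and \eqref{coef}, the first right-hand side is bounded by $CX$ in $\norm\cdot_{r,1}$. The other three are bounded by $CX+\norm f_{r,0}$ in $\norm\cdot_{r,0}$. Inverting the left-hand sides by Lemma \ref{lem:basic} therefore defines an affine map with Lipschitz constant $C\eps$. For small $\eps$, system \eqref{sys} has exactly one flat solution with $X<\infty$, and $X\le C\norm f_{r,0}$.

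(i) Take this solution and put $h=w-Y\omega$. Then $h$ is flat and $\norm h_{r,0}\le C\norm f_{r,0}$. On $y=0$ the first equation reads $\p_tw=0$, so $h|_{y=0}=0$. Since $\nu|_{y=0}=0$, \eqref{id2} gives $\nu=v[h]$, and then \eqref{id1} gives $p=Dh+B(h,u)$. Also $(D+\mathcal A)(q-\tilde q)=0$ with zero initial data, so $q=\tilde q$. By \eqref{qt}, the third equation is now $L_uh=f$.

(ii) By Sobolev embedding and \eqref{der}, $\norm{v[h]}^\infty_{r,1}<\infty$. The $L^\infty$ version of Lemma \ref{lem:basic}(i) and a contraction give a solution of
\[
DY=Y\p_yv+v[h],\qquad \norm Y^\infty_{r,2}<\infty,
\]
vanishing to infinite order at $t=0$. On $y=0$ this equation reads $\p_tY=0$, so $Y=\int_0^y\zeta\,d\tilde y$. Put $p=Dh+B(h,u)$ and $q=\tilde q$. By \eqref{id1}, \eqref{id2} and \eqref{qt}, the quadruple $(w,\zeta,p,q)$ solves \eqref{sys} with $f=0$. It is flat with $X<\infty$: for $w,p,q$ this follows from \eqref{prod} and \eqref{der}, and for $\zeta$ from $D\zeta=-\dv w$ and Lemma \ref{lem:basic}(i). Hence it vanishes, and so does $h$.
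\end{proof}

\section{Proof of the well-posedness}\label{sec:newton}

Let $\mathcal G_T$ be the class of $f$ with $\sup_{t\le T}\norm{\p^\gamma f}\le KR^{|\gamma|}|\gamma|!^s$ for some $K,R$ and all $\gamma$. The next lemma uses no cancellation and is proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:jet}
Let the data be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item[(i)] There are $T_0>0$ and $\bar u\in u_0+\mathcal G_{T_0}$ satisfying the initial and boundary conditions, such that $\mathcal P(\bar u)$ is flat and belongs to $\mathcal G_{T_0}$.
\item[(ii)] Every solution in $L^\infty([0,T];G^{s,s}_\ell)$ belongs to $u_0+\mathcal G_T$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} Choose $r_0$ so small that $M_{r_0}(\bar u)$ and $\sup_tE_0(\mathcal P(\bar u))$ are bounded by a constant $M-1$ independent of $\eps\le1$ and $T\le\min(T_0,\eps^2)$. Fix $\eps$ by Theorem \ref{thm:lin}. Let $r_n=r_0(1+2^{-n})/2$ and $u^0=\bar u$. As long as $M_{r_n}(u^n)\le M$, use Theorem \ref{thm:lin}(i) to define
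\[
L_{u^n}h^n=-\mathcal P(u^n),\qquad u^{n+1}=u^n+h^n.
\]
Then $\mathcal P(u^{n+1})=(\p_t+1)B(h^n,h^n)$ is flat, and $\norm{h^n}_{r_n,0}\le Ce_n$ with $e_n=\norm{\mathcal P(u^n)}_{r_n,0}$.

Let $h$ be flat and $r'<r$, and compute $E_a$ with the radius $r'$. Since $\rho$ decreases, \eqref{der} gives
\begin{equation}\label{cauchy}
\sup_tE_a(\p^\gamma h)\le\norm{\p_t\p^\gamma h}_{r',a}\le C_{\eps,a,\gamma}\,(r-r')^{-a-2|\gamma|-2}\norm h_{r,0}.
\end{equation}
By \eqref{cauchy} and \eqref{prod} there is $A\ge2$, independent of $n$ and $T$, with
\[
M_{r_{n+1}}(h^n)\le A^{n+1}e_n,\qquad e_{n+1}\le A^{n+1}e_n^2.
\]
So $\delta_n=A^{n+2}e_n$ satisfies $\delta_{n+1}\le\delta_n^2$. As $e_0\le MT$, we can fix $T$ with $\delta_0\le1/2$. Then $\sum\delta_n\le1$, and $M_{r_n}(u^n)\le M$ for every $n$ by induction. The series $\sum h^n$ converges in $\norm\cdot_{r_0/2,0}$, so it converges with all derivatives and its sum lies in $\mathcal G_T$. Thus $u=\bar u+\sum h^n$ belongs to $L^\infty([0,T];G^{s,s}_\ell)$ and solves \eqref{hp}.

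\emph{Uniqueness.} Let $u,u'$ be two solutions on $[0,T]$. By Lemma \ref{lem:jet}(ii) and \eqref{jet}, $h=u-u'$ is flat and lies in $\mathcal G_T$. Since $\mathcal P$ is quadratic, $L_{(u+u')/2}h=0$. Theorem \ref{thm:lin}(ii), with $r_0$ small, gives $h=0$ for $t\le\min(T,\eps^2)$. The argument can be repeated with the same $\eps$ until $T$ is reached.
\end{proof}

\section{The counterexamples}\label{sec:counter}

\subsection{Compatibility of finite order}
Let $k\ge1$, $u_0=0$ and $u_1=y^{2k}e^{-|x|^2-y^2}\mathbf e$, where $\mathbf e$ is a unit vector. The order of vanishing of $B(f,g)$ at $y=0$ is at least the sum of the orders of $f$ and $g$. Induction in \eqref{jet} therefore gives
\[
u_j=O(y^{2k+1-j})\quad(j\le2k+1),\qquad u_{j+2}=\p_y^2u_j+O(y^{2k-j})\quad(j\le2k-1).
\]
The data are compatible to order $2k$, but $u_{2k+1}|_{y=0}=(2k)!\,e^{-|x|^2}\mathbf e\ne0$. No solution is smooth on $[0,T]\times\overline\Omega$, which proves Theorem \ref{thm:counter}(i).

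\subsection{Compatible waves on a shear flow}
Now let $\Omega=\mathbb T^2\times\mathbb R_+$ with $\mathbb T=\mathbb R/2\pi\mathbb Z$. For $u=(U(t,y),u^{(2)}(t,x_1,y))$ we have $v=0$. The system reduces to $U_{tt}+U_t=U_{yy}$ and a linear equation for $u^{(2)}$. For a Fourier mode $e^{i\xi x_1}g(t,y)$ this equation is
\begin{equation}\label{mode}
g_t+i\xi Ug=p,\qquad p_t+p=g_{yy}.
\end{equation}
Both equations have the form $g_{tt}-g_{yy}=ag_t+bg$, which is equivalent to
\begin{equation}\label{char}
(\p_t+\p_y)g=\tfrac a2g+z,\qquad(\p_t-\p_y)z=\tfrac a2z+\tilde bg,\qquad \tilde b=b+\tfrac{a^2}4-\tfrac12(a_t-a_y).
\end{equation}
Let $\Sigma_\delta=\{(t,y)\in\mathbb C^2:|\im t|+|\im y|<\delta\}$. Suppose that $a,b$ are holomorphic on $\Sigma_\delta$ and that $1+|a|/2+|\tilde b|\le m(|t|)$. For Cauchy data holomorphic on $|\im y|<\delta$, Picard iteration along the segments from $(0,y\mp t)$ to $(t,y)$ gives a holomorphic solution on $\Sigma_\delta$. In the maximum norm of $\mathbb C^2$ it satisfies
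\begin{equation}\label{picard}
|(g,z)(t,y)|\le\exp\Big(\int_0^{|t|}m\Big)\max_{[y-t,\,y+t]}|(g,z)(0,\cdot)|.
\end{equation}

Fix an integer $k\ge\ell$. Let $U$ have the data $U(0)=U_0=-y(1+y^2)^{-k}$ and $U_t(0)=0$. It is odd in $y$ and real for real arguments. By \eqref{picard} and Cauchy's inequalities, $|U|\le Ce^{2|t|}$ on $\Sigma_{1/2}$ and $U\in L^\infty([0,1];G_\ell^{1,1})$. Apply \eqref{picard} to $U_t$, whose data are $(0,U_0'')$, and expand $U_0$ at a large integer $n$. This gives
\begin{equation}\label{imU}
\im U(t,y)=(2k-1)n^{-2k}\im y+O(n^{-2k-1}),\qquad0\le t\le1,\quad|y-n|\le\tfrac14.
\end{equation}
For \eqref{mode} we have $a=-1-i\xi U$ and $b=-i\xi(U+U_t)$. On $\Sigma_{1/4}$ we may thus take $m=C\xi^2e^{4|t|}$ when $\xi\geq1$. From now on $C,c>0$ are independent of $n$, and
\[
\xi_n=n^{8k},\qquad \phi(y)=\exp(-\cosh5y),\qquad S=\{\re y>-\tfrac18,\ |\im y|<\tfrac18\}.
\]

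\begin{lemma}\label{lem:wave}
For $\xi=\xi_n$, system \eqref{mode} has a holomorphic solution $(g_n,p_n)$ on $\{|t|<\frac18\}\times S$ with $g_n(t,0)=0$ and
\[
|g_n(0,y)-\phi(y-n)|+|p_n(0,y)|\le\eta_ne^{-\re y}\quad\text{on }S,\qquad\eta_n\to0.
\]
\end{lemma}

\begin{proof}
Let $W$ be the solution on $\Sigma_{1/4}$ with data $g=\phi(y-n)$, $p=0$. We remove its boundary value in two pieces, one solved from $t=-\infty$ and the other from $t=+\infty$. Let $\theta(t)=\int_{-\infty}^t\phi\big/\int_{\mathbb R}\phi$, so that $\theta(t)+\theta(-t)=1$, and let $\beta(t)=\theta(t)W(t,0)$. On
\[
\Sigma'=\{(t,y)\in\Sigma_{1/4}:\ \re y>-\tfrac14,\ \re(t-y)+|y|<1\}
\]
we solve \eqref{char} with boundary value $\beta$ in the form
\begin{equation}\label{wall}
\begin{aligned}
g(t,y)&=\beta(t-y)+\int_0^y(\tfrac a2g+z)(t-y+\sigma,\sigma)\,d\sigma,\\
z(t,y)&=\int_0^\infty(\tfrac a2z+\tilde bg)(t-\sigma,y+\sigma)\,d\sigma.
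\end{aligned}
\end{equation}
Both paths stay in $\Sigma'$. Along each of them, $\psi=\re(t-y)+|y|/2$ increases towards $(t,y)$ at a rate at least $1/2$ with respect to $|d\sigma|$. On $\Sigma'$ we have $\re t<1$ and $\psi\le\re t-\frac12\re y+\frac38$. Hence $|t|\le3-\psi$ and $m\le C\xi^2e^{-4\psi}$. For $\Gamma=\exp(-\Lambda e^{-4\psi})$ it follows that, on either path,
\[
\int m\,\Gamma\,|d\sigma|\le C\xi^2\Lambda^{-1}\Gamma(t,y).
\]
Take $\Lambda=2C\xi^2$. Then \eqref{wall} is a contraction on holomorphic pairs with the norm $\sup|(g,z)|/\Gamma$. Since $\psi\ge\re(t-y)$, its solution $g^+$ satisfies
\[
|g^+|\le2\eta\,\Gamma,\qquad\eta=\sup_{\re t<1,\ |\im t|<1/4}|\beta(t)|\exp(\Lambda e^{-4\re t}).
\]

To bound $\eta$, note that $|\phi|+|\phi'|\le C\exp(-ce^{5|\re y|})$ for $|\im y|\le1/4$. With $\tau=|\re t|$, \eqref{picard} gives
\[
\eta\le C\xi\sup_{\tau\ge0}\exp\big(C\xi^2e^{4\tau}-ce^{5\tau}-ce^{5(n-\tau)}\big)\le\exp\big(C'\xi^{10}-c'e^{5n/2}\big).
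\]
Thus $\xi_n\eta\to0$. The set $\{|t|<\frac18\}\times S$ lies in $\Sigma'$, and $\Gamma\le Ce^{-\re y}$ on it.

The form \eqref{char} and all the bounds used are preserved under $t\mapsto-t$. So there is also a solution $g^-$ with boundary value $\theta(-t)W(t,0)$ and the same bound on this set. Take $g_n=W-g^+-g^-$ and use Cauchy's inequality in $t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}(ii)}
Let $c_n=\exp(-\xi_n^{7/10})$, and note that $\frac23<\frac7{10}<\frac34$. For $j=0,1$ define
\begin{equation}\label{data}
u_j=\Big(\p_t^jU(0,y),\ 2\re\sum_{n\ge1}c_ne^{i\xi_nx_1}\p_t^jg_n(0,y)\Big).
\end{equation}
Lemma \ref{lem:wave}, Cauchy's inequalities and $\xi^m\le m!^{3/2}\exp(\frac32\xi^{2/3})$ show that $u_0\in G^{3/2,1}_\ell$ and $u_1\in G^{3/2,1}_{\ell+1}$. For such data the recursion \eqref{jet} is linear in the second component, so \eqref{data} holds for all $j$. Every term vanishes at $y=0$. The data are therefore compatible to infinite order.

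Suppose that $u\in L^\infty([0,T];G^{3/2,1}_\ell)$ is a solution, with $T\le1$. By the uniqueness in Theorem \ref{thm:main}, $u$ is independent of $x_2$. Its first component then solves the 2D problem and, again by uniqueness, equals $U$. Hence the Fourier coefficient $g$ of $u^{(2)}$ at $\xi=\xi_n$ solves \eqref{mode}, with $(g,p)=c_n(g_n,p_n)$ at $t=0$.

By the assumed analyticity there is $0<\kappa<1/32$, independent of $n$ and $t$, such that $g(t,\cdot)$ is holomorphic and bounded by $C$ on $|y-n|<4\kappa$. Equations \eqref{mode} extend to this disc. Let $|\cdot|_*$ be the normalized $L^2$ norm on the circle with centre $n+2i\kappa$ and radius $\kappa$. By \eqref{imU}, for large $n$ we have on this circle
\[
\xi\im U\ge\lambda:=\kappa\,\xi^{3/4}.
\]
The $j$-th Taylor coefficient of $g$ at the centre is at most $C(2\kappa)^{-j}$. Splitting Parseval's sum at $j=\kappa\lambda/4$, we get
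\[
|g_{yy}|_*\le\tfrac{\lambda^2}{16}|g|_*+Ce^{-c\lambda}.
\]
Let $H=\sup_{t\le T}e^{-\lambda t/2}|g(t)|_*$. Integrate the second equation of \eqref{mode} forward from $0$, and the first backward from $T$:
\begin{align*}
|p(t)|_*&\le|p(0)|_*+\tfrac\lambda8He^{\lambda t/2}+Ce^{-c\lambda},\\
|g(t)|_*&\le Ce^{-\lambda(T-t)}+\int_t^Te^{-\lambda(\tau-t)}|p(\tau)|_*\,d\tau.
\end{align*}
These give $H\le\frac14H+\lambda^{-1}|p(0)|_*+Ce^{-c\lambda}$, and so
\[
|g(0)|_*\le2\lambda^{-1}|p(0)|_*+Ce^{-c\lambda}.
\]
By Lemma \ref{lem:wave}, $|g(0)|_*/c_n$ has a positive limit and $|p(0)|_*/c_n\to0$. Therefore $\exp(-\xi_n^{7/10})\le C\exp(-c\,\xi_n^{3/4})$ for all large $n$, a contradiction. \qed

\appendix
\section{Elementary Gevrey estimates}\label{sec:app}

\begin{proof}[Proof of \eqref{prod}--\eqref{comm}]
Leibniz's rule gives $|bf|_n\le\sum_k\binom nk|b|_k^\infty|f|_{n-k}$. Moreover,
\[
\binom nkN_n\le N_kN_{n-k},\qquad n+1\le(k+1)(n-k+1).
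\]
This proves the first part of \eqref{prod}. For the second, $Z^\alpha\int_0^yf$ is either $\eps Z^{\alpha'}f$ with $|\alpha'|=|\alpha|-1$, or $\int_0^yZ^\alpha f$. The latter is bounded in $L^2_xL^\infty_y$ by $C|f|_{|\alpha|}$. We conclude in the same way, using $H^2(\Omega)\subset L^\infty\cap L_x^\infty L_y^2$ for the weighted derivatives of $b$.

Next, $N_n=\rho^{-1}(n+1)^sN_{n+1}$ with $s\le2$ and $\rho\ge r_0/(2e)$, which gives \eqref{der}. Finally, the commutator in \eqref{comm} is bounded by $\sum_{k\ge1}\binom nk|b|_k^\infty|f|_{n-k+1}$, and
\[
\binom nkN_n\le(n-k+1)N_{k-1}N_{n-k+1}\le Ck^2N_k\,(n-k+1)N_{n-k+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:jet}]
Here $\p^\beta$ is a derivative in $(x,y)$. Let $\{f\}_m=\max_{|\beta|\le m+2}\norm{\p^\beta f}$. Define $[f]_m\le\{f\}_m$ in the same way, but with the weight $\comi y^{\ell-1}$ when $\p^\beta$ contains no $\p_y$.

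We have $\{B(f,g)\}_0\le C[f]_1[g]_1$. For $(f\cdot\p_x)g$ this holds because $H^2(\Omega)$ is an algebra and $2\ell-2\ge\ell$. For the other term, $v[f]$ multiplies $H^2(\Omega)$ with norm at most $C[f]_1$, since $v[f]\in L_y^\infty H_x^2$ and $\p_yv[f]\in H^2(\Omega)$ with this bound. Consequently
\begin{equation}\label{bil}
\{B(f,g)\}_m\le C\sum_k\binom mk[f]_{k+1}[g]_{m-k+1}.
\end{equation}
Let $\mu_n=n!^s/(n+1)^4$. Then $\mu_n\le16\mu_{n+1}$ and
\begin{equation}\label{conv}
\sum_k\binom nk\mu_{k+1}\mu_{n-k+1}\le16\mu_{n+1}\sum_k\big(1+\min(k,n-k)\big)^{s-4}\le C\mu_{n+1}.
\end{equation}
Choose $K,R$ with $[u_0]_m\le KR^m\mu_m$ and $\{u_1\}_m\le KR^m\mu_{m+1}$. We claim that, for some $R_1\ge1$ depending only on $K,R$,
\begin{equation}\label{jb}
\{u_j\}_m\le KR^mR_1^j\,\mu_{j+m},\qquad j\ge1,\ m\ge0.
\end{equation}
If this holds up to $j+1$, then \eqref{jet}, \eqref{bil}, Vandermonde's identity and \eqref{conv} give
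\[
\{u_{j+2}\}_m\le KR^mR_1^{j+2}\mu_{j+m+2}\Big(\frac{R^2}{R_1^2}+\frac{16+CKR^2}{R_1}\Big).
\]
The bracket is at most $1$ for large $R_1$, which proves the claim.

(ii) By \eqref{int} and \eqref{bil}, the pair $(u(t),\p_tu(t))$ satisfies the bounds imposed on $(u_0,u_1)$, with $K,R$ independent of $t$. Applying \eqref{jb} at each time gives $\p_tu\in\mathcal G_T$, and hence $u-u_0\in\mathcal G_T$.

(i) We use Borel's construction
\[
\bar u=u_0+\sum_{j\ge1}\frac{t^j}{j!}\chi_j(t)u_j.
\]
If $s=1$, take $\chi_j=1$ and $T_0$ small. If $s>1$, take the usual cutoffs \cite[Section 1.3]{Ho}, built as follows. For $A\geq1$, convolve the normalized indicator functions of centred intervals of lengths $A^{-1}(j+m)^{-s}$, $m\ge1$. These lengths have sum $\tau_j\le C_sA^{-1}j^{1-s}$. Convolving once more with $1_{[-\tau_j,\tau_j]}$ gives a function $\chi_j$ equal to $1$ near $0$, supported in $|t|\le2\tau_j$, with $|\chi_j^{(m)}|\le(2A)^m(j+m)^{sm}$.

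Using $1/(j-l)!\le e^jj^{l-j}$ and $(i+j)^i\le e^{i+j}i!$, we find
\[
\Big|\p_t^i\Big(\frac{t^j}{j!}\chi_j\Big)\Big|\le\sum_{l\le\min(i,j)}\binom il\frac{(2\tau_j)^{j-l}}{(j-l)!}(2A)^{i-l}(i+j)^{s(i-l)}\le C^{i+j}A^{i-j}\frac{i!^s}{j!^s},
\]
where $C$ is independent of $A$. By \eqref{jb}, the series converges with all derivatives to an element of $\mathcal G_1$ when $A$ is large.

In both cases $\p_t^j\bar u|_{t=0}=u_j$ for all $j$, so $\mathcal P(\bar u)$ is flat. It lies in $\mathcal G_{T_0}$ by \eqref{bil} and Leibniz's rule in $t$. Compatibility gives $\bar u|_{y=0}=0$.
\end{proof}

\end{document}
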